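# The product formula for sofic independence beyond ergodic commutants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Li proved the product formula for sofic IE-tuples when the commutant of the sofic approximation acts ergodically. We prove a quantitative product formula under a strictly weaker condition. This condition holds almost surely for random approximations of free products of amenable groups. In particular, it holds for uniformly random approximations of free groups, whose commutants are trivial. For these random approximations we also prove that measure entropy is additive for all direct products. Finally, we settle two problems left open by Kerr and Li. The product formula can fail, and there is a finitely presented sofic group that has no approximation with ergodic commutant. The latter disproves a conjecture of Hayes and Kunnawalkam Elayavalli.

## 1. Introduction

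### Setting

Let $G$ be a countable group and let $\Sigma=(\sigma_i:G\to\mathrm{Sym}(n_i))$ be a sofic approximation. We always normalize so that $\sigma_i(e)=\mathrm{id}$. Write $d$ for the normalized Hamming distance. As in [KL, §5], limits are taken along a free ultrafilter $\mathfrak F$ on $\mathbb N$.

Let $G$ act continuously on a compact metric space $(X,\rho)$. For finite $F\subset G$, $\delta>0$ and $\sigma:G\to\mathrm{Sym}(n)$, let $\mathrm{Map}(F,\delta,\sigma)$ be the set of maps $\varphi:[n]\to X$ satisfying
$$\frac1n\sum_v\rho(s\varphi(v),\varphi(\sigma_sv))^2<\delta^2\qquad(s\in F).$$
Let $\mathbf A=(A_1,\dots,A_k)$ be a tuple of subsets of $X$. A set $J\subset[n]$ is an *$(F,\delta,\sigma)$-independence set* for $\mathbf A$ if, for every $\omega:J\to[k]$, some $\varphi\in\mathrm{Map}(F,\delta,\sigma)$ satisfies $\varphi(v)\in A_{\omega(v)}$ for all $v\in J$. Put
$$I_\Sigma(\mathbf A)=\inf_{F,\delta}\ \lim_{i\to\mathfrak F}\ \frac1{n_i}\max\{|J|:J\text{ is an }(F,\delta,\sigma_i)\text{-independence set for }\mathbf A\},$$
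with $\max\emptyset=0$. This does not depend on $\rho$ [KL, Lemma 2.3].

The set $\mathrm{IE}^\Sigma_k(X)$ consists of the $(x_1,\dots,x_k)\in X^k$ such that $I_\Sigma(U_1,\dots,U_k)>0$ for all neighbourhoods $U_l\ni x_l$. The *product formula* is
$$\mathrm{IE}^\Sigma_k(X\times Y)=\mathrm{IE}^\Sigma_k(X)\times\mathrm{IE}^\Sigma_k(Y).\tag{PF}$$

The *commutant* $G'$ is the centralizer of $G$ in the metric ultraproduct $\prod_{\mathfrak F}\mathrm{Sym}(n_i)$. It acts on the Loeb probability space $\prod_{\mathfrak F}[n_i]$.

### Previous results

Kerr and Li proved (PF) when $G'$ acts ergodically [KL, Theorem 5.2]. They verified this hypothesis for amenable groups and for approximations by finite quotients. They left open whether (PF) always holds, and asked whether every sofic group has some approximation with ergodic commutant [KL, Question 5.14].

Other theorems of [KL] have since been extended [Ha, LR, Liu]. To my knowledge the product theorem has not, and the survey [GL] still records it in its original conditional form.

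Hayes and Kunnawalkam Elayavalli conjectured that Question 5.14 has a positive answer [HK, Conjecture 1]. This is known for initially subamenable groups (see [HK, AT]). Alekseev and Thom [AT] showed that a Kazhdan group satisfying the conjecture is locally embeddable into finite groups, but gave no counterexample.

For measure-preserving actions, sofic entropy is additive when one factor is Bernoulli [Bo]. Austin [Au] showed that additivity fails in general, and proved it under an additional condition on one of the factors.

### New results

Let $G=*_jG_j$ be a free product of finitely or countably many countable amenable groups. Let $n_1<n_2<\cdots$, and let $(\tau_{i,j}:G_j\to\mathrm{Sym}(n_i))_i$ be any sofic approximation of $G_j$. Choose independent uniform permutations $\pi_{i,j}\in\mathrm{Sym}(n_i)$. Set
$$\sigma_i(g)=\pi_{i,j}\tau_{i,j}(g)\pi_{i,j}^{-1}\qquad(g\in G_j),$$
and extend $\sigma_i$ multiplicatively to reduced words. We call $\Sigma=(\sigma_i)$ a *random free product*.

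**Theorem A.** *Almost surely, a random free product $\Sigma$ is a sofic approximation with the following properties for every $\mathfrak F$.*

1. *For all compact metrizable $G$-spaces $X,Y$ and all $k$-tuples $\mathbf A,\mathbf B$ of subsets of $X,Y$ respectively,*
$$I_\Sigma(A_1\times B_1,\dots,A_k\times B_k)\ge I_\Sigma(\mathbf A)\,I_\Sigma(\mathbf B).$$
*In particular, (PF) holds for all $X,Y,k$.*

2. *For all measure-preserving actions of $G$ on standard probability spaces $(X,\mu)$ and $(Y,\nu)$, sofic entropy along $\mathfrak F$ satisfies*
$$h_\Sigma(\mu\times\nu)=h_\Sigma(\mu)+h_\Sigma(\nu),$$
*where $-\infty+\infty=-\infty$.*

*Conclusion 1 also holds for every countable sofic group and every $(\Sigma,\mathfrak F)$ with ergodic commutant.*

Both cases of conclusion 1 follow from one criterion, Proposition 4.1. The next corollary shows that this criterion is strictly weaker than the hypothesis of Kerr and Li.

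**Corollary B.** *Let $r\ge2$, and let $\sigma_n:F_r\to\mathrm{Sym}(n)$ send the free generators to independent uniform permutations, independently for each $n$. Almost surely, for every $\mathfrak F$, both conclusions of Theorem A hold and the commutant is trivial.*

The words "almost surely" cannot be dropped.

**Theorem C.** *For every $r\ge2$ there are a sofic approximation of $F_r$ and a compact metrizable $F_r$-space $X$ such that (PF) fails with $Y=X$, for every $k\ge1$ and every $\mathfrak F$.*

The last result answers [KL, Question 5.14] negatively and disproves [HK, Conjecture 1]. Let $e_{12}(t)$ denote the elementary matrix with $(1,2)$ entry $t$.

**Theorem D.** *The finitely presented sofic group*
$$\mathrm{SL}_3(\mathbb Z[1/2])*_{\langle e_{12}(1)\rangle}\mathrm{SL}_3(\mathbb Z[1/2])$$
*of Kar and Nikolov [KN] has no sofic approximation with ergodic commutant.*

Theorem D uses the structure theorem of the preprint [AT], stated in §7. The other results do not depend on it. I do not determine whether every sofic group has some approximation satisfying (PF).

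### Method

Kerr and Li use the commutant to move one independence set onto another. Without symmetries, we look instead for a random independence set that covers almost all vertices equally often. Strong concavity makes the optimal covering function stable under small changes of $\sigma$. We then show that a stable equivariant function of a random free product is asymptotically constant.

The passage from stability to low degree is standard in the theory of noise sensitivity. The existence of many spread-out near-optimizers is akin to Chatterjee's "multiple valleys" [Ch].

## 2. Variational problems

Write $V=[n]$. Norms, inner products and means of functions on $V^q$ refer to the uniform probability measure. For finite $S\subset G$, give $\mathrm{Sym}(n)^S$ the metric
$$d_S(\sigma,\sigma')=\sum_{s\in S}d(\sigma_s,\sigma'_s).$$

A *problem* consists of a finite set $S\subset G$, a finite alphabet $\Lambda$, a constant $K$, and for each $n$ a function
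$$\Phi:\mathrm{Sym}(n)^S\times\mathrm{Prob}(\Lambda^V)\to\mathbb R.$$
We require that $\Phi(\sigma,p)$ be

- continuous and concave in $p$;
- $K$-Lipschitz in $\sigma$;
- invariant: $\Phi(c\sigma c^{-1},c_*p)=\Phi(\sigma,p)$ for all $c\in\mathrm{Sym}(n)$.

Fix $q\ge1$. Given $p$, consider the function $V^q\to\mathbb R^{\Lambda^q}$ sending $(v_1,\dots,v_q)$ to the law of $(z(v_1),\dots,z(v_q))$ for $z\sim p$. Let $m(p)$ be this function minus its mean. Using the Euclidean norm on $\mathbb R^{\Lambda^q}$, put
$$D_q(p)=\|m(p)\|^2\le1.$$
The map $m$ is affine. Define
$$\mathrm{gap}_q(\Phi,\sigma)=\max_p\Phi(\sigma,p)-\max_p\big(\Phi(\sigma,p)-D_q(p)\big).$$
This is nonnegative and $2K$-Lipschitz in $\sigma$. If it is at most $\varepsilon$, then some $p$ satisfies
$$\Phi(\sigma,p)\ge\max\Phi(\sigma,\cdot)-\varepsilon,\qquad D_q(p)\le\varepsilon.\tag{1}$$
We call $\Phi$ *$q$-balanced* along $(\Sigma,\mathfrak F)$ if $\lim_{\mathfrak F}\mathrm{gap}_q(\Phi,\sigma_i)=0$.

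A map $f$ from $\mathrm{Sym}(n)^S$ to functions on $V^q$ is *equivariant* if $f(c\sigma c^{-1})(c\mathbf v)=f(\sigma)(\mathbf v)$ for all $c,\sigma,\mathbf v$.

**Lemma 2.1.** *For each $\beta>0$ there is an equivariant map $f_\beta$ from $\mathrm{Sym}(n)^S$ to mean-zero functions $V^q\to[-1,1]^{\Lambda^q}$ such that*
$$\|f_\beta(\sigma)-f_\beta(\sigma')\|^2\le\frac K\beta\,d_S(\sigma,\sigma'),\qquad \mathrm{gap}_q(\Phi,\sigma)\le\beta+\|f_\beta(\sigma)\|^2.$$

*Proof.* Let $p$ maximize $\Psi_\sigma=\Phi(\sigma,\cdot)-\beta D_q$. For any $p'$ and $0<t<1$,
$$\Psi_\sigma(p)\ge\Psi_\sigma((1-t)p+tp')\ge(1-t)\Psi_\sigma(p)+t\Psi_\sigma(p')+\beta t(1-t)\|m(p)-m(p')\|^2.$$
Rearranging, dividing by $t$ and letting $t\to0$ gives
$$\Psi_\sigma(p)-\Psi_\sigma(p')\ge\beta\|m(p)-m(p')\|^2.\tag{2}$$
Thus $f_\beta(\sigma):=m(p)$ does not depend on the maximizer, and is therefore equivariant.

Let $p'$ maximize $\Psi_{\sigma'}$. Adding (2) to the corresponding inequality for $\sigma'$ gives $2\beta\|m(p)-m(p')\|^2\le2Kd_S(\sigma,\sigma')$.

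Finally, $D_q\le1$ implies $\Phi(\sigma,p)\ge\max\Phi(\sigma,\cdot)-\beta$. Testing the definition of the gap with $p$ gives the second inequality. ∎

**Proposition 2.2.** *If $G'$ acts ergodically, then every problem is $1$-balanced.*

*Proof.* The functions $f_\beta(\sigma_i)$ define a bounded mean-zero function on the Loeb space. If $(c_i)\in G'$, then $d_S(c_i\sigma_ic_i^{-1},\sigma_i)\to0$ along $\mathfrak F$. By Lemma 2.1 the limit function is $G'$-invariant, so it vanishes. Hence $\lim_{\mathfrak F}\mathrm{gap}_1(\Phi,\sigma_i)\le\beta$ for every $\beta>0$. ∎

## 3. Random free products

In this section $\Sigma$ is a random free product. We usually suppress $i$ and write $n=n_i$.

We use Maurey's concentration inequality [Ma]. If $h:\mathrm{Sym}(n)^r\to\mathbb R$ is $K$-Lipschitz for the sum of the normalized Hamming distances, then
$$\mathbb P(|h-\mathbb Eh|\ge t)\le2e^{-ct^2n},\qquad c=c(K,r)>0.\tag{3}$$
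This follows from Azuma's inequality by revealing the $rn$ values one at a time. Since the $n_i$ are distinct, the Borel–Cantelli lemma then gives $h_i-\mathbb Eh_i\to0$ almost surely for any uniformly Lipschitz sequence $(h_i)$.

The next lemma is known [CD]. We include the short argument.

**Lemma 3.1.** *Almost surely, $\Sigma$ is a sofic approximation.*

*Proof.* Approximate multiplicativity is inherited from the factors. By (3), it suffices to show that a fixed nontrivial reduced word $g_m\cdots g_1$ fixes a given point $v_0$ with probability $o(1)$.

Follow the path $v_l=\sigma(g_l)v_{l-1}$, revealing values of the $\pi_j$ as needed. Suppose that $v_0,\dots,v_{l-1}$ are distinct and that $g_l\in G_j$. The preceding letter, if any, belongs to another factor, so $x=\pi_j^{-1}v_{l-1}$ has not been revealed. It is uniform among at least $n-2m$ points.

With probability $1-o(1)$, the point $\tau_j(g_l)x$ differs from $x$ and from all previously revealed arguments of $\pi_j$. Its image $v_l$ is then uniform among at least $n-2m$ points, and so is new with probability $1-o(1)$. ∎

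The following is the main step.

**Proposition 3.2.** *Fix a finite $S\subset G$, an integer $q\ge1$ and $C>0$. For each $n$, let $f$ be an equivariant map from $\mathrm{Sym}(n)^S$ to mean-zero functions $V^q\to[-1,1]$, with*
$$\|f(\sigma)-f(\sigma')\|^2\le C\,d_S(\sigma,\sigma').$$
*Then $\mathbb E\|f(\sigma_i)\|^2\to0$.*

*Proof.* Word maps are Lipschitz and equivariant. After changing $C$, we may therefore assume that $S=S_1\cup\dots\cup S_r$ with $S_j\subset G_j\setminus\{e\}$.

Put $\Pi=\mathrm{Sym}(n)^r$. For $\pi\in\Pi$, write $\sigma^\pi$ for the resulting map on $G_1*\dots*G_r$, and put $F(\pi)=f(\sigma^\pi)$. We view $F$ as an element of the Hilbert space $\mathcal H=L^2(\Pi\times V^q)$. Fix $\varepsilon>0$ and an integer $k\ge1$, and assume $n\ge k$.

**Step 1. Cutting the factors into bounded pieces.**

By amenability, choose finite nonempty sets $Q_j\subset G_j$ with $|Q_js\triangle Q_j|\le\varepsilon|Q_j|$ for $s\in S_j$. Put $L=\max_j|Q_j|$. Take independent uniform labels $\xi_j(v)\in[0,1]$, independent of $\pi$. Let $c_j(v)$ be the point of $\tau_j(Q_j)v$ with the smallest $\xi_j$-label.

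Define an $S_j$-labelled directed graph $T_j$ on $V$ by keeping the $s$-edge $v\to\tau_j(s)v$ exactly when $c_j$ takes the same value at both ends. Every fibre of $c_j$ has at most $L$ points. Hence so does every component of $T_j$.

For all but $o(n)$ points $v$, we have $\tau_j(Q_j)\tau_j(s)v=\tau_j(Q_js)v$, and $g\mapsto\tau_j(g)v$ is injective on $Q_j\cup Q_js$. For such $v$, the $s$-edge at $v$ is deleted with probability
$$|Q_j\triangle Q_js|/|Q_j\cup Q_js|\le\varepsilon.$$
If $\kappa n$ denotes the total number of deleted edges, then
$$\mathbb E\kappa\le|S|\varepsilon+o(1).\tag{4}$$

Fix $\xi$ until the end of Step 3. Put $T^\pi=\bigcup_j\pi_jT_j$ and $A=\prod_j\mathrm{Aut}(T_j)\le\Pi$. Let $E_A$ be the orthogonal projection on $\mathcal H$ that averages over right translations by $A$. For $a\in A$, the labelled graphs of $\sigma^\pi$ and $\sigma^{\pi a}$ both contain $T^\pi$. Thus $d_S(\sigma^\pi,\sigma^{\pi a})\le\kappa$, and
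$$\|F-E_AF\|_{\mathcal H}^2\le C\kappa.\tag{5}$$

**Step 2. Approximation in low degree.**

Let $M_j$ be the operator that averages over replacing $\pi_j$ by $\pi_jt$, where $t$ is a uniform transposition. This replacement moves $\sigma^\pi$ by at most $4|S_j|/n$. Therefore
$$\sum_j\langle(1-M_j)F,F\rangle_{\mathcal H}\le\frac{2C|S|}{n}.\tag{6}$$

By Frobenius's formula (see [DS]), $M_j$ acts on the isotypic component of a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$ by the scalar
$$\frac1{n(n-1)}\sum_b\lambda_b(\lambda_b-2b+1)\le\frac{\lambda_1-1}{n-1}.$$
So $1-M_j\ge k/n$ on the components with $\lambda_1<n-k$.

Let $P$ be the projection onto the sum of those isotypic components of $\Pi$ for which all $r$ partitions have first part at least $n-k$. By (6), $\|F-PF\|^2_{\mathcal H}\le2C|S|/k$. Put $H=E_APF$. Together with (5), this gives
$$\|F-H\|_{\mathcal H}^2\le2C\kappa+\frac{4C|S|}{k}.\tag{7}$$
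Both projections commute with left translations, so $H(c\pi)(c\mathbf v)=H(\pi)(\mathbf v)$ for $c\in\mathrm{Sym}(n)$.

By Young's rule, every irreducible representation with $\lambda_1\ge n-k$ occurs in the permutation representation on $k$-tuples of distinct points. Hence, for each $\mathbf v$, the function $\pi\mapsto H(\pi)(\mathbf v)$ is a linear combination of products
$$\prod_{j=1}^r\ \mathbb E_{a\in\mathrm{Aut}(T_j)}\mathbf 1[\pi_ja\mathbf x_j=\mathbf y_j],\qquad\mathbf x_j,\mathbf y_j\in V^k.\tag{8}$$

**Step 3. The approximation is local.**

Put $R=2|S|kL$. The *type* of $\mathbf v\in V^q$ is the isomorphism class of its radius-$R$ neighbourhood in the labelled graph $T^\pi$, with $v_1,\dots,v_q$ marked. The types belong to a finite set independent of $n$. We claim that, for each $\pi$, the value $H(\pi)(\mathbf v)$ depends only on the type of $\mathbf v$.

The $j$th factor in (8) is a constant multiple of the indicator that $(\pi_jT_j,\mathbf y_j)\cong(T_j,\mathbf x_j)$. This event holds exactly when the unions of the components meeting the marked tuples are isomorphic as marked graphs. Indeed, the remaining components then match by cancellation.

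The event can therefore be decided by at most $2|S_j|kL$ adaptive queries of the form "what is the $s$-successor, or $s$-predecessor, of this vertex in $T^\pi$, if any?" The indicator of each possible answer is an affine function of the edge indicators of $T^\pi$. Summing over the accepting sequences of answers, we see that $H(\pi)(\mathbf v)$ is a multilinear polynomial of degree at most $R$ in these edge indicators. Its coefficients may depend on $\mathbf v$, but not on $\pi$.

Average this expression over $\mathrm{Sym}(n)$, using the equivariance of $H$. The coefficient of a monomial then depends only on the isomorphism class of its edge set, marked with $\mathbf v$. So $H(\pi)(\mathbf v)$ is a fixed linear combination of numbers of injective label-preserving homomorphisms
$$(W,\mathbf o)\to(T^\pi,\mathbf v),$$
where $W$ has at most $R$ edges and $\mathbf o$ is a $q$-tuple of its vertices. Möbius inversion over the partitions of the vertex set of $W$ lets us drop the word "injective".

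A homomorphism count is a product over the components of $W$. An unmarked component contributes a factor independent of $\mathbf v$. A marked component maps into the radius-$R$ neighbourhood of $\mathbf v$, so its factor depends only on the type. This proves the claim.

Let $\chi_t$ be the indicator of the tuples of type $t$. Since $|F(\pi)|\le1$, the orthogonal projection of $F(\pi)$ onto the span of the $\chi_t$ has squared norm
$$\sum_{t:\chi_t\ne0}\frac{\langle F(\pi),\chi_t\rangle^2}{\|\chi_t\|^2}\le\sum_t|\langle F(\pi),\chi_t\rangle|.$$
By the claim, $H(\pi)$ lies in this span. Hence
$$\|F(\pi)\|^2\le\|F(\pi)-H(\pi)\|^2+\sum_t|\langle F(\pi),\chi_t\rangle|.\tag{9}$$

**Step 4. The types are asymptotically uncorrelated with $F$.**

Let $\xi$ be random again. The labels $\xi'_j=\xi_j\circ\pi_j^{-1}$ are independent, uniform, and independent of $\pi$. The graph $T^\pi$ is obtained from $\sigma=\sigma^\pi$ and $\xi'$ by the rule of Step 1.

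Let $U\subset G$ consist of the products of at most $R+2$ elements of $S\cup\bigcup_jQ_j$ and their inverses. Call $\mathbf v$ *good* if

- $\sigma_g\sigma_hv_b=\sigma_{gh}v_b$ for all $g,h\in U$ and $b\le q$;
- the points $\sigma_gv_b$, for $(g,b)\in U\times[q]$, are distinct.

By Lemma 3.1, the expected proportion of bad tuples tends to zero.

Condition on $\pi$. For good $\mathbf v$, the variable $\chi_t(\mathbf v)$ is a fixed function of the independent labels $\xi'_j(\sigma_gv_b)$ with $g\in U$. Its expectation is therefore a number $p_t$ independent of $\mathbf v$, $\pi$ and $n$. Moreover, $\chi_t(\mathbf v)$ and $\chi_t(\mathbf v')$ are independent for all but $O(n^{2q-1})$ pairs of good tuples.

The function $F(\pi)$ is bounded, has mean zero, and does not depend on $\xi'$. Expanding the square gives
$$\mathbb E\langle F(\pi),\chi_t\rangle^2=\mathbb E\langle F(\pi),\chi_t-p_t\rangle^2\longrightarrow0.$$
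Taking expectations in (9) and using (4) and (7), we obtain
$$\limsup_i\mathbb E\|F(\pi)\|^2\le2C|S|\varepsilon+\frac{4C|S|}{k}.$$
Let $\varepsilon\to0$ and $k\to\infty$. ∎

**Corollary 3.3.** *For each fixed problem $\Phi$ and each $q$, almost surely $\mathrm{gap}_q(\Phi,\sigma_i)\to0$.*

*Proof.* Apply Proposition 3.2 to each coordinate of $f_\beta$. Lemma 2.1 gives $\limsup_i\mathbb E\,\mathrm{gap}_q(\Phi,\sigma_i)\le\beta$ for every $\beta>0$. The gap is a uniformly Lipschitz function of finitely many of the $\pi_j$, so (3) applies. ∎

The null set here depends on $\Phi$. We now reduce Theorem A to countably many problems.

## 4. The product formula

An *independence problem* is specified by the following data:

- a finite set $S\subset G$ and a positive integer $K$;
- a finite set $Z$, identified with $[|Z|]$, and nonempty subsets $Z_1,\dots,Z_k$;
- relations $R_s\subset Z\times Z$ for $s\in S$.

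For $y\in Z^V$ and $J\subset V$, put
$$\mathrm{err}_\sigma(y)=\frac1n\sum_{s\in S}|\{v:(y(v),y(\sigma_sv))\notin R_s\}|,$$
$$\mathrm{def}_\sigma(J)=\max_{\omega:J\to[k]}\ \min\{\mathrm{err}_\sigma(y):y(v)\in Z_{\omega(v)}\text{ for all }v\in J\}.$$
Both are $1$-Lipschitz in $\sigma$. Identifying subsets of $V$ with elements of $\{0,1\}^V$, define
$$\Phi(\sigma,p)=\mathbb E_{J\sim p}\big[\,|J|/n-K\,\mathrm{def}_\sigma(J)\,\big].$$
This is a problem in the sense of §2. There are countably many independence problems.

**Proposition 4.1.** *Let $G$ be any countable sofic group. If every independence problem is $1$-balanced along $(\Sigma,\mathfrak F)$, then conclusion 1 of Theorem A holds.*

*Proof.* Give $X$ and $Y$ metrics of diameter at most one, and give $X\times Y$ the sum metric. We may assume that $a=I_\Sigma(\mathbf A)$ and $b=I_\Sigma(\mathbf B)$ are positive. Fix a finite $F\subset G$, $\delta>0$ and $0<\varepsilon<\min(a,b)/2$. Put $\eta=\delta/4$.

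Partition $X$ into finitely many sets of small diameter, so that every $A_l$ is a union of cells, and choose one point in each cell. This gives a finite set $Z\subset X$ and a map $\theta:X\to Z$ with
$$\theta(A_l)\subset A_l,\qquad\rho(sx,s\theta(x))\le\eta\quad(x\in X,\ s\in F\cup\{e\}).$$
Consider the independence problem with
$$S=F,\qquad Z_l=Z\cap A_l,\qquad R_s=\{(z,z'):\rho(sz,z')\le3\eta\},\qquad K\ge\frac1{\varepsilon\eta^2}.$$
It has two properties.

- If $\varphi\in\mathrm{Map}(F,\delta',\sigma)$, Markov's inequality gives $\mathrm{err}_\sigma(\theta\circ\varphi)\le|F|\delta'^2/\eta^2$. So every $(F,\delta',\sigma)$-independence set $J$ for $\mathbf A$ has $\mathrm{def}_\sigma(J)\le|F|\delta'^2/\eta^2$.
- If $\mathrm{err}_\sigma(y)\le\eta^2$, then $y\in\mathrm{Map}(F,\delta,\sigma)$, because $9\eta^2+\eta^2<\delta^2$. So every $J$ with $\mathrm{def}_\sigma(J)\le\eta^2$ is an $(F,\delta,\sigma)$-independence set for $\mathbf A$.

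The first property, with $\delta'$ small, shows that $\max\Phi(\sigma_i,\cdot)\ge a-\varepsilon$ for $\mathfrak F$-almost all $i$. By (1), for $\mathfrak F$-almost all $i$ there is a $p$ with
$$\Phi(\sigma_i,p)\ge a-2\varepsilon>0,\qquad D_1(p)\le\varepsilon^2.$$
For $J\sim p$, it follows that $\mathbb E|J|/n_i\ge a-2\varepsilon$ and $\mathbb E\,\mathrm{def}_{\sigma_i}(J)\le1/K$. In particular,
$$\mathbb P(\mathrm{def}_{\sigma_i}(J)>\eta^2)\le\varepsilon.$$

For $\mathfrak F$-almost all $i$ there is also an $(F,\delta,\sigma_i)$-independence set $J'$ for $\mathbf B$ with $|J'|\ge(b-\varepsilon)n_i$. The function $v\mapsto\mathbb P(v\in J)$ is within $\varepsilon$ of its mean in $L^2$. Therefore
$$\mathbb E|J\cap J'|/n_i\ge(a-2\varepsilon)(b-\varepsilon)-\varepsilon.$$
Hence some $J$ with $\mathrm{def}_{\sigma_i}(J)\le\eta^2$ satisfies
$$|J\cap J'|/n_i\ge(a-2\varepsilon)(b-\varepsilon)-2\varepsilon.$$
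Pairing maps into $X$ with maps into $Y$ shows that $J\cap J'$ is an $(F,2\delta,\sigma_i)$-independence set for $(A_l\times B_l)_l$. Since $F,\delta,\varepsilon$ were arbitrary, the inequality follows.

Applying the inequality to product neighbourhoods gives the inclusion $\supset$ in (PF). The reverse inclusion follows by projecting to the factors. ∎

Proposition 2.2, Lemma 3.1 and Corollary 3.3 now give conclusion 1 of Theorem A in both stated cases.

## 5. Additivity of measure entropy

We recall the finite-partition formula for sofic entropy [Bo, Ke], with the limit superior replaced by the limit along $\mathfrak F$.

Choose increasing finite partitions $\alpha_m:X\to P_m$ that generate the $\sigma$-algebra of $(X,\mu)$. For $\ell\le m$, let $\mathrm{pr}_\ell:P_m\to P_\ell$ be the natural map, applied coordinatewise to colourings. For finite $S\ni e$, let $\mu_{m,S}$ be the law of $(\alpha_m(sx))_{s\in S}$ under $\mu$.

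For a colouring $z$ of $V$, write $\mathrm{emp}(z)=\frac1n\sum_v\delta_{z(v)}$. For $x\in P_m^V$, put $x^S(v)=(x(\sigma_sv))_{s\in S}$. Define
$$\Omega_\mu(m,S,\delta,\sigma)=\{x\in P_m^V:\|\mathrm{emp}(x^S)-\mu_{m,S}\|_1<\delta\}.$$
Then $h_\Sigma(\mu)$ is the increasing limit, as $\ell\to\infty$, of
$$h_\ell(\mu)=\inf_{m\ge\ell,\ S,\ \delta}\ \lim_{i\to\mathfrak F}\frac1{n_i}\log|\mathrm{pr}_\ell\,\Omega_\mu(m,S,\delta,\sigma_i)|.$$
Each $h_\ell(\mu)$ lies in $\{-\infty\}\cup[0,\log|P_\ell|]$. Use partitions $P'_m$ for $\nu$, and the product partitions for $\mu\times\nu$.

An *entropy problem* is specified by a map of finite sets $\mathrm{pr}_\ell:P_m\to P_\ell$, a finite set $S\ni e$, a rational probability vector $\lambda$ on $\Lambda=P_m^S$, and a positive integer $K$. For $z\in\Lambda^V$, put $x_z(v)=z(v)_e$ and
$$\mathrm{pen}_\sigma(z)=\|\mathrm{emp}(z)-\lambda\|_1+\frac1n|\{v:z(v)\ne x_z^S(v)\}|.$$
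With $z\sim p$ and $\mathrm H$ denoting Shannon entropy, define
$$\Phi(\sigma,p)=\frac1n\mathrm H(\mathrm{pr}_\ell x_z)-K\,\mathbb E\,\mathrm{pen}_\sigma(z).$$
This is a problem in the sense of §2. Up to renaming the alphabets, there are countably many entropy problems. By Corollary 3.3, the next proposition therefore completes the proof of Theorem A. Its second-moment step adapts the idea of [Au, Theorem A].

**Proposition 5.1.** *If every entropy problem is $2$-balanced along $(\Sigma,\mathfrak F)$, then conclusion 2 of Theorem A holds.*

*Proof.* It suffices to prove $h_\ell(\mu\times\nu)=h_\ell(\mu)+h_\ell(\nu)$ for every $\ell$. The inequality $\le$ follows from $\Omega_{\mu\times\nu}\subset\Omega_\mu\times\Omega_\nu$. For the reverse inequality we may assume that both summands are nonnegative.

Fix $m\ge\ell$, $S$, $\delta$ and a small $\varepsilon\in(0,1)$. Choose $K\ge(\log|P_\ell|+3)/\varepsilon$, and then $\lambda$ with $\|\lambda-\mu_{m,S}\|_1\le\varepsilon/(2K)$.

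For each element of $\mathrm{pr}_\ell\,\Omega_\mu(m,S,\varepsilon/(2K),\sigma_i)$, choose one preimage $x$ in that model set. The uniform measure on the corresponding colourings $x^S$ shows that
$$\max\Phi(\sigma_i,\cdot)\ge h_\ell(\mu)-2\varepsilon$$
for $\mathfrak F$-almost all $i$. By (1) and the choice of $K$, for $\mathfrak F$-almost all $i$ there is a $p$ with
$$\frac1n\mathrm H(\mathrm{pr}_\ell x_z)\ge h_\ell(\mu)-3\varepsilon,\qquad\mathbb E\,\mathrm{pen}_{\sigma_i}(z)\le\varepsilon,\qquad D_2(p)\le\varepsilon.\tag{10}$$

Fix $y\in\Omega_\nu(m,S,\varepsilon,\sigma_i)$ and put $\Lambda'=(P'_m)^S$. For $c\in\Lambda$ and $c'\in\Lambda'$, let $g$ be the function $\mathbf 1[y^S=c']$ minus its mean, and put
$$\Delta=\frac1n\sum_v\mathbf 1[z(v)=c]\,g(v).$$
Thus $\Delta$ is the $(c,c')$ entry of $\mathrm{emp}(z,y^S)-\mathrm{emp}(z)\times\mathrm{emp}(y^S)$. The function $(v,w)\mapsto g(v)g(w)$ has mean zero and is bounded by one. By Cauchy–Schwarz,
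$$\mathbb E\Delta^2=\frac1{n^2}\sum_{v,w}\mathbb P(z(v)=z(w)=c)\,g(v)g(w)\le D_2(p)^{1/2}\le\varepsilon^{1/2}.$$
Combining this with (10) gives
$$\mathbb E\,\|\mathrm{emp}(x_z^S,y^S)-\mu_{m,S}\times\nu_{m,S}\|_1\le4\varepsilon+|\Lambda||\Lambda'|\varepsilon^{1/4}.$$
Write the right side as $\gamma\delta$. Then $\gamma\to0$ as $\varepsilon\to0$, and we assume $\gamma<1$.

With probability at least $1-\gamma$, the pair $(x_z,y)$ lies in $\Omega_{\mu\times\nu}(m,S,\delta,\sigma_i)$. If $\mathrm{pr}_\ell x_z$ takes $N_y$ values on this event, then
$$\mathrm H(\mathrm{pr}_\ell x_z)\le\log2+\log N_y+\gamma n\log|P_\ell|.$$
Sum $N_y$ over one $y$ for each element of $\mathrm{pr}_\ell\,\Omega_\nu(m,S,\varepsilon,\sigma_i)$. Using (10), we get
$$\lim_{i\to\mathfrak F}\frac1{n_i}\log|\mathrm{pr}_\ell\,\Omega_{\mu\times\nu}(m,S,\delta,\sigma_i)|\ge h_\ell(\mu)+h_\ell(\nu)-3\varepsilon-\gamma\log|P_\ell|.$$
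Let $\varepsilon\to0$, and then take the infimum over $m,S,\delta$. ∎

## 6. Free groups

### Proof of Corollary B

Let $u_1,\dots,u_r\in\mathrm{Sym}(n)$ be the images of the generators, and let $\mathrm{cyc}(a)$ denote the number of cycles of a permutation $a$. Since $\mathbb E\,2^{\mathrm{cyc}(u_j)}=n+1$, almost surely $\mathrm{cyc}(u_j)=o(n)$. So the powers of $u_j$ almost surely form a sofic approximation of $\mathbb Z$.

Conjugating the $u_j$ by independent uniform permutations does not change their joint law. The full-measure event used to prove Theorem A is Borel: it asks for soficity and for countably many gaps to tend to zero. By Fubini's theorem, both conclusions hold almost surely.

Triviality of the commutant is a counting argument (compare [AP, Corollary 3.15]). For $a\in\mathrm{Sym}(n)$,
$$|\{b:d(ab,ba)\le\delta\}|\le2^nn^{\delta n+\mathrm{cyc}(a)}.\tag{11}$$
Indeed, $b$ is determined by the set $\{v:bav\ne abv\}$, the values $bav$ on this set, and one value on each cycle of $a$.

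Suppose $\mathrm{cyc}(u_1)\le\delta n$. By (11), at most $2^nn^{2\delta n}$ permutations $c$ satisfy $d(cu_1,u_1c)\le\delta$. If $d(c,\mathrm{id})\ge10\delta$, then $\mathrm{cyc}(c)\le n-5\delta n$, and (11) gives
$$\mathbb P\big(d(cu_2,u_2c)\le\delta\big)\le\frac{2^nn^{n-4\delta n}}{n!}\le(2e)^nn^{-4\delta n}.$$
The union bound is $(4e)^nn^{-2\delta n}$, which is summable. Thus, almost surely, for every rational $\delta>0$ and all large $n$, every permutation that commutes with $u_1$ and $u_2$ up to $\delta$ is within $10\delta$ of the identity. Hence $G'$ is trivial for every $\mathfrak F$. ∎

### Proof of Theorem C

The use of expansion here is in the spirit of the non-additivity examples in [Au].

Embed $G=F_r$ in $\mathrm{SL}_2(\mathbb Z)$. Choose a surjection $\chi:G\to\mathrm{Sym}(3)$, with kernel $N$. Then $N$ is a finitely generated nonabelian free group. By Bourgain and Gamburd [BG, Theorem 1], a finite generating set of $N$ makes the Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$ into an expander family as $p$ ranges over the large primes.

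The diagonal actions $\sigma_p$ of $G$ on
$$V_p=\mathrm{SL}_2(\mathbb F_p)\times[3]$$
form a sofic approximation $\Sigma$. Call $\mathrm{SL}_2(\mathbb F_p)\times\{a\}$ the *layer* $a$. Let
$$X=[3]\times\{0,1\}^G,$$
where $G$ acts through $\chi$ on the first factor and by $(sy)(g)=y(gs)$ on the second.

*Every tuple $((a,y_1),\dots,(a,y_k))$ is a $\Sigma$-IE-tuple.* For any $z\in\{0,1\}^{V_p}$, the map
$$v\mapsto\big(\text{layer of }v,\ (z(\sigma_p(g)v))_{g\in G}\big)$$
is exactly equivariant. Given a finite nonempty window $E\subset G$, choose a maximal subset $J$ of layer $a$ such that the sets $\sigma_p(E)v$, $v\in J$, are disjoint. Then $|J|\ge|V_p|/(3|E|^2)$. For large $p$, each map $g\mapsto\sigma_p(g)v$ is injective on $E$. We can thus prescribe arbitrary $E$-patterns at all points of $J$ simultaneously, which proves the assertion.

*Every approximately equivariant map nearly preserves the layer.* Let $F$ contain generating sets of $G$ and of $N$. Let $\varphi\in\mathrm{Map}(F,\delta,\sigma_p)$ have first coordinate $\varphi_1$. For $s\in F$, the identity $\varphi_1(\sigma_p(s)v)=\chi(s)\varphi_1(v)$ fails on a proportion $O(\delta^2)$ of the points.

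By expansion under $N$, the function $\varphi_1$ equals a constant $\theta(a)$ on all but a proportion $O(\delta^2)$ of layer $a$. For small $\delta$, the same identity forces $\theta:[3]\to[3]$ to commute with $\mathrm{Sym}(3)$. Hence $\theta=\mathrm{id}$.

Consequently, for a map in $\mathrm{Map}(F,\delta,\sigma_p)$ with values in $X\times X$, the two $[3]$-coordinates agree outside a proportion $O(\delta^2)$ of $V_p$. It follows that $((1,y_l))_{l\le k}$ and $((2,y_l))_{l\le k}$ are $\Sigma$-IE-tuples whose product is not a $\Sigma$-IE-tuple. ∎

## 7. A sofic group with no ergodic commutant

All limits in this section are along $\mathfrak F$. Adding or removing $o(n_i)$ points changes neither the metric ultraproduct nor the Loeb space. We call this a *negligible change*.

We use the following result, which builds on work of Kun and of Kun and Thom.

**Theorem** (Alekseev–Thom [AT, Theorem 3.1]). *Let $\Gamma$ be a Kazhdan group with a sofic embedding into $\prod_{\mathfrak F}\mathrm{Sym}(V_i)$. After a negligible change of the sets $V_i$, there are subgroups $A_i\le\mathrm{Sym}(V_i)$ such that the centralizer of $\Gamma$ equals $\prod_{\mathfrak F}A_i$.*

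The next lemma is implicit in [AT, §2].

**Lemma 7.1.** *Suppose in addition that $\Gamma$ is finitely presented and that its centralizer acts ergodically. Then, after a negligible change, the embedding is represented by homomorphisms $\Gamma\to\mathrm{Sym}(V_i)$.*

*Proof.* The group $A_i$ has an orbit of density tending to one. Otherwise, unions of orbits would define an invariant set of measure strictly between zero and one. After discarding the other orbits, we may assume that $A_i$ is transitive.

Let $(b_i)$ represent a generator of $\Gamma$. Since it commutes with all of $\prod_{\mathfrak F}A_i$,
$$\varepsilon_i:=\max_{a\in A_i}d(ab_ia^{-1},b_i)\to0.$$
The stochastic matrix $M(v,w)=\mathbb P_{a\in A_i}(ab_ia^{-1}v=w)$ is $A_i$-invariant, and the average of $M(v,b_iv)$ is at least $1-\varepsilon_i$. When $\varepsilon_i<1/2$, transitivity shows that every row $v$ has a unique entry exceeding $1/2$. Call its position $b'_iv$. The map $b'_i$ commutes with $A_i$, so it is a permutation. Also $d(b_i,b'_i)\le2\varepsilon_i$.

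Make this replacement for each generator. Each defining relator then evaluates to a permutation that commutes with $A_i$ and fixes most points. A permutation that commutes with a transitive group and fixes a point is the identity. So all the finitely many relators hold exactly for $\mathfrak F$-almost all $i$. ∎

**Lemma 7.2.** *Let $\Gamma$ be a Kazhdan group with finite generating set $S$. There is a constant $C$ such that, for every homomorphism $\psi:\Gamma\to\mathrm{Sym}(n)$ and every $c\in\mathrm{Sym}(n)$,*
$$\sup_{g\in\Gamma}d(c\psi(g),\psi(g)c)\le C\max_{s\in S}d(c\psi(s),\psi(s)c).$$

*Proof.* Let $\Gamma$ act by conjugation on $M_n(\mathbb C)$ with the normalized Hilbert–Schmidt norm. If $\kappa$ is a Kazhdan constant for $S$, then $c$ lies within
$$\kappa^{-1}\max_{s\in S}\|\psi(s)c\psi(s)^{-1}-c\|_2$$
of an invariant vector. Every $g\in\Gamma$ therefore moves $c$ by at most twice this amount. Since $\|a-b\|_2^2=2d(a,b)$ for permutations, we may take $C=4/\kappa^2$. ∎

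### Proof of Theorem D

Write the group as $G=\Gamma_1*_{\langle u\rangle}\Gamma_2$, where $u=e_{12}(1)$. The groups $\Gamma_j=\mathrm{SL}_3(\mathbb Z[1/2])$ are finitely presented and Kazhdan, and $G$ is sofic [KN, CD].

Let $w_j=e_{12}(1/2)\in\Gamma_j$. Then $w_1^2=w_2^2=u$. Also $w_1\ne w_2$ in $G$, because $\Gamma_1\cap\Gamma_2=\langle u\rangle$ contains neither of them.

Suppose that some sofic approximation of $G$ has ergodic commutant $G'$. The centralizer of each $\Gamma_j$ contains $G'$, so it is ergodic too. Apply Lemma 7.1 to $\Gamma_1$ and to $\Gamma_2$. Take the union of the two modified underlying sets, and extend each action trivially to the added points. We obtain homomorphisms
$$\psi_{j,i}:\Gamma_j\to\mathrm{Sym}(V_i)\qquad(j=1,2)$$
on a common set, representing the restrictions of the embedding.

Put $a_i=\psi_{1,i}(u)$ and $b_i=\psi_{2,i}(u)$. Both sequences represent $u$, so
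$$d(a_i,b_i)\to0.\tag{12}$$

We now use the divisibility observation of [KN]. The matrix $\mathrm{diag}(2,1,1/2)$ conjugates $w_j$ to $w_j^2$, so $\psi_{j,i}(w_j)$ has odd order. Let $2m_i-1$ be a common multiple of these two orders. Then
$$a_i^{m_i}=\psi_{1,i}(w_1),\qquad b_i^{m_i}=\psi_{2,i}(w_2).$$
Since $w_1\ne w_2$ and the embedding is sofic,
$$d(a_i^{m_i},b_i^{m_i})\to1.\tag{13}$$

The function $k\mapsto d(a_i^k,b_i^k)$ vanishes at $k=0$. By bi-invariance of $d$, it changes by at most $d(a_i,b_i)$ when $k$ increases by one. By (12) and (13), there are therefore integers $k_i$ with
$$d(a_i^{k_i},b_i^{k_i})\to\tfrac12.$$

Let $a$ and $b$ be the elements of the ultraproduct represented by $(a_i^{k_i})$ and $(b_i^{k_i})$. We have $a_i^{k_i}\in\psi_{1,i}(\Gamma_1)$ and $b_i^{k_i}\in\psi_{2,i}(\Gamma_2)$. By Lemma 7.2, every element of $G'$ commutes with both $a$ and $b$.

The set $\{v:av=bv\}$ in the Loeb space is thus $G'$-invariant modulo null sets, and it has measure $1/2$. This contradicts ergodicity. ∎
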